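\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}

\begin{document}
\title[Hereditary subalgebras and uniform smoothness]{Hereditary subalgebras of algebras of operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Hay and Neal proved that in an algebra of Hilbert space operators, the right ideals with a left contractive approximate identity, the matching left ideals, and the hereditary subalgebras are all parametrized by the same open projections. We prove this for algebras on any uniformly convex and uniformly smooth Banach space, with explicit estimates. We also show that the hypotheses are the right ones. The passage from right ideals to hereditary subalgebras works for all algebras on $\ell^2(E)$ if and only if $E$ is uniformly smooth, and the passage from left ideals if and only if $E$ is uniformly convex. The theorem fails, even on Hilbert space, for approximate identities bounded by $1+\epsilon$. Finally, Read's theorem on approximate identities fails on $\ell^p$ for $p\neq 2$, even when the support idempotent is bicontractive.
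\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $A$ be a closed algebra of operators on a Hilbert space. Building on work of Hay \cite{H}, Blecher, Hay and Neal showed in \cite[Theorem 2.3]{BHN} that a projection in $A^{**}$ supports a right ideal of $A$ with a left contractive approximate identity exactly when it supports a left ideal of the matching kind, exactly when it supports a hereditary subalgebra, and exactly when it is open in the bidual of a containing $C^*$-algebra. The statement is symmetric, although $A$ has no involution, and the proofs obtain this symmetry from the $C^*$-algebra. Here we show that its source is the geometry of the underlying space. We determine the Banach spaces for which the theorem holds.

We write {\em cai} for contractive approximate identity. As in \cite{BHN}, an {\em r-ideal} is a closed right ideal with a left cai, and an {\em $\ell$-ideal} is a closed left ideal with a right cai. A {\em hereditary subalgebra} (HSA) of $A$ is a closed subalgebra $D$ with a cai such that $DAD\subset D$. An algebra has {\em property $({\mathcal L})$} if it has a left cai $(u_t)$ with $\lim_t u_su_t=u_s$ for every $s$. A principal consequence of the theorem above is that on Hilbert space every algebra with a left cai has this property \cite[Corollary 2.4]{BHN}.

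The paper is arranged as follows. In Section 2 we prove our main result, Theorem \ref{main}. It extends \cite[Theorem 2.3]{BHN} to closed subalgebras of $B(E)$, where $E$ is uniformly convex and uniformly smooth, and to idempotents $e$ with $\|e\|\le 1$ or $\|1-e\|\le1$. This covers subspaces of quotients of commutative and noncommutative $L^p$ spaces, for $1<p<\infty$. For property $({\mathcal L})$ uniform smoothness alone suffices. The proof is quantitative: on Hilbert space, an average of $N$ suitably spaced terms of a left cai is within $O(N^{-1/2})$ of the associated HSA, and this rate is optimal. In Section 3 we describe open idempotents by faces of the state space. In Section 4 we prove the converse of the main result: each of its one-sided halves characterizes uniform smoothness or uniform convexity. In Section 5 we show that contractivity cannot be relaxed at all. We construct an algebra on Hilbert space, with a left approximate identity bounded by $1+\epsilon$, which fails even the bounded form of $({\mathcal L})$. Section 6 concerns the question left open in \cite[Section 6]{BHN}, which Read \cite{R} answered affirmatively. We show that this part of the theory does not extend to $\ell^p$.

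A shorter proof of Hay's theorem, still using $C^*$-algebras, is in \cite{B13}, and a version for Jordan operator algebras is in \cite{BN}. Blecher and Ozawa \cite[Section 4]{BO} studied HSA's in general Banach algebras, and pointed out that there a right ideal with a left cai need not come from one. The closest work to ours is that of Blecher and Phillips. In the introduction of \cite{BP} they announce a sequel developing one-sided ideals, HSA's and open projections for $L^p$-operator algebras, and they remark that their methods seem not to reach far beyond that class. We have not found the sequel in print. The $L^p$ cases of the qualitative results in Sections 2 and 3 may well overlap with it, and we claim no priority for those cases. The idea behind our key Lemma \ref{avg} is the classical fact that in a smooth space a contractive projection is determined by its range \cite{CS}.

We now fix notation. Scalars are complex, $1$ is the identity operator, and $YZ$ is the closed span of the products $yz$. The modulus of smoothness of $E$ is
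$$\rho_E(\tau)=\sup\Big\{\tfrac12\big(\|\xi+\tau\eta\|+\|\xi-\tau\eta\|\big)-1:\ \|\xi\|=\|\eta\|=1\Big\},$$
and $E$ is {\em uniformly smooth} if $\rho_E(\tau)/\tau\to0$ as $\tau\to0$. Uniform smoothness and uniform convexity are dual to each other, and each implies superreflexivity. Each passes to $\ell^2(E)$ \cite{Day} and to ultrapowers. We use the following theorem of Daws \cite[Theorem 1 and its proof]{Daws}; see also \cite[Section 2.1]{BP}.

\smallskip
\noindent (D) {\em If $E$ is superreflexive then $B(E)$ is Arens regular. Moreover there are an ultrapower $X$ of $\ell^2(E)$ and an isometric unital homomorphism $B(E)^{**}\to B(X)$, continuous from the weak* to the weak operator topology.}
\smallskip

Closed subalgebras of Arens regular algebras are Arens regular, and their biduals have separately weak* continuous products. We identify $Y^{**}$ with $Y^{\perp\perp}$ for a closed subspace $Y$. We also use two standard consequences of the theorems of Hahn--Banach, Goldstine and Mazur (see \cite[Proposition 2.5.8]{BLM} and \cite[Lemmas 1.1 and 2.1]{BO}).

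\smallskip
\noindent (F1) If $C$ is a convex subset of a Banach space $Y$, and $\eta\in Y^{**}$ is in the weak* closure of $C$, then $\inf_{c\in C}\|c\|\le\|\eta\|$.

\noindent (F2) Let $J$ be an Arens regular Banach algebra. Every left identity $e$ of $J^{**}$ is the weak* limit of a left approximate identity of $J$ bounded by $\|e\|$. Conversely, weak* cluster points of bounded left approximate identities are left identities of $J^{**}$. The right and two-sided versions hold too.

\section{HEREDITARY SUBALGEBRAS}

Let $A$ be an Arens regular Banach algebra and $e\in A^{**}$ an idempotent. Put
$$J_e=\{a\in A: ea=a\},\qquad K_e=\{a\in A: ae=a\},\qquad D_e=J_e\cap K_e .$$
Following \cite{BHN}, we call $e$ {\em open in $A^{**}$} if $e\in D_e^{\perp\perp}$. For projections in the bidual of a $C^*$-algebra this is the usual notion.

Our first lemma holds on every Banach space.

\begin{lemma}\label{avg}
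Let $u_0,\dots,u_N$ and $y$ be contractions on a Banach space $E$ with
$$\|u_ju_{j-1}-u_{j-1}\|\le\delta,\qquad \|yu_{j-1}-u_{j-1}\|\le\delta\qquad(1\le j\le N).$$
Then $x=\frac1N\sum_{j=1}^Nu_j$ satisfies
\begin{equation}\label{est}
\|x-xy\|\le\frac1\tau\Big(\frac2N+2\rho_E(\tau)+3\delta\Big),\qquad\tau>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\phi\in\Ball(E^*)$ and put $a_j=\|\phi\circ u_j\|\in[0,1]$. For a given $j\ge1$ let $g=\phi\circ u_j$ and $h=\phi\circ u_jy$. Both have norm at most $a_j$. For unit vectors $\xi,\eta$ we have, as in Lindenstrauss's duality formula \cite{Lin},
$$\Re\big((g+h)(\xi)+\tau(g-h)(\eta)\big)=\Re\big(g(\xi+\tau\eta)+h(\xi-\tau\eta)\big)\le2a_j(1+\rho_E(\tau)).$$
Hence $\|g+h\|+\tau\|g-h\|\le 2a_j+2\rho_E(\tau)$. On the other hand, $g\circ u_{j-1}$ is within $\delta$ of $\phi\circ u_{j-1}$, and $h\circ u_{j-1}$ is within $2\delta$ of it. So $\|g+h\|\ge2a_{j-1}-3\delta$, and
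$$\tau\|\phi\circ(u_j-u_jy)\|\le2(a_j-a_{j-1})+2\rho_E(\tau)+3\delta .$$
Average over $j$, noting that the first term telescopes, and take the supremum over $\phi$.
\end{proof}

The next lemma turns approximate solutions of $u=ue$ into exact ones. Its distance estimate is a relative of \cite[Proposition 3.1]{H}.

\begin{lemma}\label{corr}
Let $A$ be Arens regular and $e\in A^{**}$ an idempotent. Suppose that for every $\epsilon>0$, $e$ lies in the weak* closure of $C_\epsilon=\{u\in A:\|u-ue\|\le\epsilon\}$. Then $\dist(a,K_e)\le\|a-ae\|$ for all $a\in A$, and $e\in K_e^{\perp\perp}$.
\end{lemma}

\begin{proof}
Let $a\in A$ and $\epsilon>0$, and put $\epsilon'=\epsilon/(1+\|a\|)$. The element $a-ae$ is in the weak* closure of the convex set $\{a-au:u\in C_{\epsilon'}\}$. So (F1) gives an element $a'=au$ with
$$\|a-a'\|\le\|a-ae\|+\epsilon,\qquad\|a'-a'e\|\le\epsilon .$$
Repeat this with $a'$ and $\epsilon/2$ in place of $a$ and $\epsilon$, and so on. We obtain a Cauchy sequence whose limit lies in $K_e$, within $\|a-ae\|+4\epsilon$ of $a$. This proves the estimate. It follows that any $\phi\in K_e^\perp$ satisfies $|\phi|\le\epsilon\|\phi\|$ on $C_\epsilon$. Hence $|\phi(e)|\le\epsilon\|\phi\|$ for all $\epsilon$, and so $e\in K_e^{\perp\perp}$.
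\end{proof}

Openness does not depend on the containing algebra, and this needs no geometry. The convexity device in the proof is familiar from \cite{DP} and \cite[Proposition 6.3]{BHN}.

\begin{proposition}\label{perm}
Let $A$ be a closed subalgebra of an Arens regular Banach algebra $B$. An idempotent $e\in A^{\perp\perp}$ is open in $A^{**}$ if and only if it is open in $B^{**}$.
\end{proposition}

\begin{proof}
One direction is trivial. Suppose that $e\in D^{\perp\perp}$, where $D=\{b\in B:eb=be=b\}$. Let $V$ be a convex weak* open neighborhood of $e$, and let $\epsilon>0$. Then $0$ is in the weak* closure of $(A\cap V)-D$. By (F1) some $u\in A\cap V$ is within $\epsilon$ of $D$. Then $\|u-ue\|$ and $\|u-eu\|$ are at most $(1+\|e\|)\epsilon$. Lemma \ref{corr} and its mirror image give $e\in K_e^{\perp\perp}\cap J_e^{\perp\perp}$. Since $J_eK_e\subset D_e$, separate weak* continuity gives $e=e^2\in D_e^{\perp\perp}$.
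\end{proof}

\begin{theorem}\label{half}
Let $A$ be a closed subalgebra of $B(E)$.
\begin{itemize}
\item[(a)] If $E$ is uniformly smooth, then an idempotent $e\in A^{**}$ is open provided that $\|e\|\le1$ and $e\in J_e^{\perp\perp}$, or that $\|1-e\|\le1$ and $e\in K_e^{\perp\perp}$.
\item[(b)] If $E$ is uniformly convex, then an idempotent $e\in A^{**}$ is open provided that $\|e\|\le1$ and $e\in K_e^{\perp\perp}$, or that $\|1-e\|\le1$ and $e\in J_e^{\perp\perp}$.
\end{itemize}
\end{theorem}

\begin{proof}
Taking adjoints is an isometric anti-isomorphism of $B(E)$ onto $B(E^*)$, and it interchanges (a) and (b). So it is enough to treat the two cases in which $e\in J^{\perp\perp}$, where $J=J_e$. In each we check the hypothesis of Lemma \ref{corr} for the algebra $J$. That lemma then gives $e\in(J\cap K_e)^{\perp\perp}$, as required. Fix $\epsilon>0$.

Suppose first that $E$ is uniformly smooth and $\|e\|\le1$. By (F2), $J$ has a left cai $(v_t)$ converging weak* to $e$. Choose $\tau$, and then $N$ and $\delta>0$, so that the right side of (\ref{est}) is at most $\epsilon$. Given $t_0$, choose $u_0,\dots,u_N$ successively from $\{v_t:t\ge t_0\}$ with $\|u_ju_{j-1}-u_{j-1}\|\le\delta$. Lemma \ref{avg} applies with $y=v_t$ for all large $t$. By weak* lower semicontinuity of the norm, the average $x$ satisfies $\|x-xe\|\le\epsilon$. These averages converge weak* to $e$ as $t_0$ increases, which settles this case.

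Suppose next that $E$ is uniformly convex and that $q=1-e$ is contractive. Let $B(E)^{**}$ act on the uniformly convex space $X$ of (D). Choose $\delta>0$ so that $\|\xi\|,\|\eta\|\le1+\delta$ and $\|\xi+\eta\|\ge2$ imply $\|\xi-\eta\|\le\epsilon$ in $X$. Let $V$ be a convex weak* open neighborhood of $e$. By (F1) there is $u\in J\cap V$ with $\|1-u\|\le1+\delta$. Let $\xi\in qX$ be a unit vector and put $\eta=(1-u)\xi$. Since $qu=0$ we have $q(\xi+\eta)=2\xi$, so $\|\xi+\eta\|\ge2$. Thus $\|u\xi\|=\|\xi-\eta\|\le\epsilon$. It follows that $\|u-ue\|=\|uq\|\le\epsilon$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $E$ be uniformly convex and uniformly smooth, and let $A$ be a closed subalgebra of $B(E)$. For an idempotent $e\in A^{**}$ with $\|e\|\le1$ or $\|1-e\|\le1$, the following are equivalent:
\begin{itemize}
\item[(i)] $e$ is open in $A^{**}$.
\item[(ii)] $e$ is open in $B^{**}$ for some, or equivalently every, Arens regular Banach algebra $B$ containing $A$ as a closed subalgebra.
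\item[(iii)] $e$ is the weak* limit of a bounded left approximate identity of a closed right ideal of $A$.
\item[(iv)] $e$ is the weak* limit of a bounded right approximate identity of a closed left ideal of $A$.
\item[(v)] $e$ is the weak* limit of a bounded approximate identity of a closed subalgebra $D$ of $A$ with $DAD\subset D$.
\end{itemize}
In {\rm (iii)--(v)} the approximate identities may be chosen bounded by $\|e\|$.
\end{theorem}

\begin{proof}
Proposition \ref{perm} shows that (i) and (ii) are equivalent. If (i) holds, then (F2) applied to $J_e$, $K_e$ and $D_e$ gives (iii), (iv) and (v), with the stated bound. Conversely, a right ideal as in (iii) is contained in $J_e$, so $e\in J_e^{\perp\perp}$. Similarly (iv) gives $e\in K_e^{\perp\perp}$, and (v) gives $e\in D_e^{\perp\perp}$. Now apply Theorem \ref{half}.
\end{proof}

\begin{corollary}\label{propL}
Let $E$ be uniformly smooth and let $A$ be a closed subalgebra of $B(E)$. If $J$ is an r-ideal of $A$, then $J^{**}$ has a unique contractive left identity $e$, and $J$ has property $({\mathcal L})$. The map $J\mapsto D_e$ is a bijection from the r-ideals of $A$ onto the HSA's of $A$, with inverse $D\mapsto DA$. The mirror statements hold for $\ell$-ideals if $E$ is uniformly convex.
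\end{corollary}

\begin{proof}
By (F2) there is a contractive left identity $e$ of $J^{\perp\perp}$. Then $J^{\perp\perp}=eA^{**}$, so $J=J_e$, and $e$ is open by Theorem \ref{half}. Let $f$ be another contractive left identity. In the first case of the proof of Theorem \ref{half} we may also take $y$ from a left cai converging to $f$. So the averages there satisfy $\|x(e-f)\|\le2\epsilon$. In the limit $\|e-f\|=\|e(e-f)\|\le2\epsilon$, and hence $e=f$.

By (F2), $D_e$ has a cai $(d_t)$ converging weak* to $e$, so it is a HSA. If $a\in J$ then $d_ta\to a$ weakly, so $a\in D_eA$. Thus $J=D_eA$. It follows that $(d_t)$ is a left cai for $J$, and it witnesses $({\mathcal L})$.

Finally let $D$ be a HSA, and let $e$ be the identity of $D^{\perp\perp}$. Separate weak* continuity gives $D^{\perp\perp}=eA^{**}e$, so $D=D_e$. By (F2), $J_e$ is an r-ideal, and it is mapped to $D$.
\end{proof}

{\bf Remarks.} 1) Taking $A=J$, we see that every closed algebra with a left cai on a uniformly smooth space has property $({\mathcal L})$. If it is separable, then it has a commuting bounded left approximate identity. To see this, apply to $D_e$ Sinclair's theorem \cite{S} that a separable Banach algebra with a bounded approximate identity has a commuting one. This deduction is taken from \cite[Section 4]{BO}.

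\smallskip

2) Let $E$, $J$ and $e$ be as in the corollary, and let $u_0,\dots,u_N\in\Ball(J)$ satisfy $\|u_ju_{j-1}-u_{j-1}\|\le\delta$ for some $\delta>0$. By Lemmas \ref{avg} and \ref{corr}, the right side of (\ref{est}) bounds $\dist(x,D_e)$. On $L^p$ with $1<p\le2$ we have $\rho_E(\tau)\le\tau^p/p$. Taking $\tau=N^{-1/p}$ and $\delta=1/N$ gives
$$\dist(x,D_e)\le7N^{1/p-1}.$$
This rate is optimal. On $\ell^p_{N+1}$, with basis $(\delta_j)$, let $P_j$ be the projection onto the first $j$ coordinates, and let $J=P_NB(\ell^p_{N+1})$, so that $e=P_N$. Put $u_0=0$ and $u_j\xi=P_{j-1}\xi+\xi_{N+1}\delta_j$. These are contractions with $u_ju_{j-1}=u_{j-1}$, and $\dist(x,D_e)\ge\|x\delta_{N+1}\|=N^{1/p-1}$.

\section{CLOSED FACES}

For a unital Banach algebra $A$, let $S(A)$ be the set of functionals $\varphi$ with $\|\varphi\|=\varphi(1)=1$. The next result extends the description of open projections by faces in \cite[Theorem 4.1]{BHN}. For $L^p$ spaces, the fact that a state vanishing at $e$ vanishes on $Ae$ is in \cite[Section 4]{BP}.

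\begin{theorem}\label{face}
Let $E$ be uniformly convex and uniformly smooth, and let $A$ be a closed subalgebra of $B(E)$ containing $1$. An idempotent $e\in A^{**}$ with $\|1-e\|\le1$ is open if and only if $F=\{\varphi\in S(A):\varphi(e)=0\}$ is weak* closed.
\end{theorem}

\begin{proof}
Put $q=1-e$; we may assume $q\ne0$. Let $A^{**}$ act on the space $X$ of (D). For a unit vector $\xi\in X$ with norming functional $\xi^*$, put $\omega_\xi(w)=\xi^*(w\xi)$. We have $\|\xi+w\xi\|\ge1+\Re\omega_\xi(w)$. So by uniform convexity, for each $\epsilon>0$ there is a constant $K$ with
\begin{equation}\label{uc}
\|\xi-w\xi\|\le\epsilon+K(1-\Re\omega_\xi(w)),\qquad w\in\Ball(B(X)),\ \|\xi\|=1 .
\end{equation}

Taking $w=q$ gives $|\omega(ae)|\le\|a\|(\epsilon+K\Re\omega(e))$ for $a\in A$ and $\omega=\omega_\xi$. Every state of $A^{**}$ lies in the weak* closed convex hull of the $\omega_\xi$, by Lumer's theorem on the numerical range \cite{Lum}. So the inequality holds for all states. Hence $F$ annihilates $Ae$, which contains $D_e$. If $e$ is open it follows that $F=S(A)\cap D_e^\perp$, which is weak* closed.

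Conversely, suppose that the convex set $F$ is weak* compact. By the continuity in (D), $F$ contains $\omega_\xi|_A$ for each unit vector $\xi\in qX$. Let $V$ be a convex weak* open neighborhood of $q$, and let $(w_t)$ be a net in $\Ball(A)\cap V$ converging weak* to $q$. Probability measures on $F$ have barycenters in $F$, so the functions $\varphi\mapsto\varphi(w_t)$ converge weakly to $1$ in $C(F)$. By Mazur's theorem there is $w\in\Ball(A)\cap V$ with $K|1-\varphi(w)|\le\epsilon$ on $F$. Then (\ref{uc}) gives $\|(1-w)q\|\le2\epsilon$. Applying Lemma \ref{corr} to the elements $u=1-w$, we get $e\in K_e^{\perp\perp}$. So $e$ is open by Theorem \ref{half}(a).
\end{proof}

\section{NECESSITY OF THE GEOMETRIC HYPOTHESES}

We now prove the converse of Theorem \ref{half}. The counterexamples come from functionals which do not attain their norm.

\begin{lemma}\label{na}
Let $Y$ be a Banach space. Suppose that $\phi_n\in Y^*$ and $f_n,g_n\in Y$ satisfy
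$$\|\phi_n\|=\|f_n\|=\phi_n(f_n)=\phi_n(g_n)=1,\qquad\|g_n\|\to1,\qquad\inf_n\|g_n-f_n\|>0 .$$
Then there is a closed subspace $M$ of $\ell^\infty(Y)$ on which $\lambda(h)=\phi_n(h_n)$ is independent of $n$, and such that $\lambda\in M^*$ has norm $1$ and does not attain its norm.
\end{lemma}

\begin{proof}
The complex line through $f_n$ and $g_n$ meets $\Ball(Y)$ in a nonempty compact set. Replace $f_n$ by a point of this set farthest from $g_n$; the hypotheses still hold. Put $d_n=g_n-f_n$. If $\|f_n+\mu d_n\|\le1$, then $|1-\mu|\le1$ by the choice of $f_n$. So either $\mu=0$ or $\Re\mu>0$. Let
$$M=\Big\{(\alpha f_n+\mu_nd_n)_{n\ge1}:\ \alpha,\mu_n\in\C,\ \lim_n\mu_n=\alpha,\ \sum_n2^{-n}\mu_n=0\Big\}.$$
On $M$ we have $\lambda=\alpha$, so $\|\lambda\|\le1$. The norms $\|d_n\|$ are bounded above and away from $0$. So the norm of $M$ is equivalent to $\sup_n|\mu_n|$, and $M$ is closed.

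Given $k\ge 1$, take $\alpha=1$, $\mu_1=-2^{1-k}$, $\mu_n=0$ for $2\le n\le k$, and $\mu_n=1$ for $n>k$. This element of $M$ has norm at most $\max(1+2^{1-k}\|d_1\|,\sup_{n>k}\|g_n\|)$, which tends to $1$. So $\|\lambda\|=1$. If some $h\in\Ball(M)$ had $\alpha=1$, then $\sum_n2^{-n}\mu_n=0$ would force every $\mu_n$ to be $0$. This contradicts $\mu_n\to1$.
\end{proof}

\begin{theorem}\label{conv}
For a Banach space $E$ the following are equivalent, where $A$ ranges over the Arens regular closed subalgebras of $B(\ell^2(E))$ and $e$ over the idempotents of $A^{**}$:
\begin{itemize}
\item[(i)] $E$ is uniformly smooth.
\item[(ii)] Every closed subalgebra of $B(\ell^2(E))$ with a left cai has property $({\mathcal L})$.
\item[(iii)] If $\|e\|\le1$ and $e\in J_e^{\perp\perp}$, then $e$ is open.
\item[(iv)] If $\|1-e\|\le1$ and $e\in K_e^{\perp\perp}$, then $e$ is open.
\end{itemize}
The mirror images of {\rm (ii)--(iv)} are each equivalent to uniform convexity of $E$.
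\end{theorem}

\begin{proof}
By Section 2, (i) implies the other conditions. Suppose that $E$ is not uniformly smooth. Then there are $\kappa>0$, $\tau_n\to0$ and unit vectors $\xi_n,\eta_n$ with
$$\|\xi_n+\tau_n\eta_n\|+\|\xi_n-\tau_n\eta_n\|\ge2+\kappa\tau_n .$$
Let $f_n$ and $g_n^\pm$ be norming functionals for $\xi_n$ and $\xi_n\pm\tau_n\eta_n$. Then $g_n^\pm(\xi_n)\to1$, and the displayed inequality gives $\|g_n^+-g_n^-\|\ge\kappa$. Choose a sign for which $\|g_n^\pm-f_n\|\ge\kappa/2$, and put $g_n=g_n^\pm/g_n^\pm(\xi_n)$. After finitely many $n$ are discarded, Lemma \ref{na} applies with $Y=E^*$ and $\phi_n=\xi_n$.

Let $h\in M$ act on $\ell^2(E)$ by $(\zeta_n)\mapsto(h_n(\zeta_n)\xi_n)$. This identifies $M$ isometrically with a closed subalgebra $J$ of $B(\ell^2(E))$, whose product is
$$ab=\lambda(a)b .$$
Both Arens products are given by the same formula, so $J$ is Arens regular. A net $(u_t)$ in $\Ball(J)$ is a left cai exactly when $\lambda(u_t)\to1$, so $J$ has a left cai. If also $\lambda(u_s)u_t=u_su_t\to u_s$ for each $s$, then $(u_t)$ converges in norm, and $\lambda$ attains its norm at the limit. So (ii) fails.

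Choose $f\in J^{**}$ with $\|f\|=\lambda(f)=1$. Then $f\notin J$, and $f$ is a left identity of $J^{**}$. Since $af=\lambda(a)f$ we have $K_f=\{0\}$. So (iii) fails.

Now let $A=J+\C1$ and $e=1-f$. Here $1\notin J$, since $\dim E\ge2$. We have $K_e=\{a-\lambda(a)1:a\in J\}$, so $e\in K_e^{\perp\perp}$. But $f(a-\lambda(a)1)=a-\lambda(a)f$ vanishes only for $a=0$, so $D_e=\{0\}$. Thus (iv) fails.

Finally, suppose that $E$ is not uniformly convex. Take unit vectors $\xi_n,\eta_n$ with $\|\xi_n+\eta_n\|\to2$ and $\inf_n\|\xi_n-\eta_n\|>0$. Let $f_n=(\xi_n+\eta_n)/\|\xi_n+\eta_n\|$, let $\phi_n$ be a norming functional for $f_n$, and put $g_n=\xi_n/\phi_n(\xi_n)$. Since $\phi_n(\xi_n)\to1$, Lemma \ref{na} applies for large $n$ with $Y=E$. Let $h\in M$ act by $(\zeta_n)\mapsto(\phi_n(\zeta_n)h_n)$. The product is now $ab=\lambda(b)a$, and the arguments above apply with left and right interchanged.
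\end{proof}

{\bf Remark.} These operators are block diagonal, so they have the same norms on $\ell^p(E)$ for every $1\le p\le\infty$. Taking $E=\ell^1_2$ or $E=\ell^\infty_2$, we see that Theorem \ref{main} and Corollary \ref{propL} fail on $\ell^1$ and on $\ell^\infty$. So for the $L^p$ spaces the range $1<p<\infty$ is exact.

\section{NONCONTRACTIVE APPROXIMATE IDENTITIES}

One would like to drop the norm condition on $e$ in Theorem \ref{main}. A right ideal with a bounded left approximate identity may have many left identities in its bidual, so the natural hope is that at least one of them is open. This is false even on Hilbert space.

\begin{theorem}\label{bdd}
For every $\epsilon>0$ there is a closed algebra $J$ of operators on a separable Hilbert space with the following properties.
\begin{itemize}
\item[(i)] $J$ has a sequential left approximate identity $(v_n)$ with $\|v_n\|\le1+\epsilon$ and $\|1-v_n\|\le1+\epsilon$.
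\item[(ii)] $J$ has no bounded left approximate identity $(u_t)$ with $\lim_tu_su_t=u_s$ for all $s$.
\end{itemize}
Consequently no left identity of $J^{**}$ is open, and $J$ is not isomorphic to any algebra with a left cai on a uniformly smooth space.
\end{theorem}

\begin{proof}
Choose $c>0$ with $\sqrt{1+c^2}\le1+\epsilon$. Let $(\delta_i)_{i\ge1}$ be the basis of $\ell^2$, and let $P_k$ be the projection onto the first $k$ coordinates. Let $\Sigma$ be the countable set of maps $\sigma:\N\to\N$ such that $\sigma(n)\le n$ for all $n$, and $\sigma(n)=1$ for all but finitely many $n$. On $H=\bigoplus_{\sigma\in\Sigma}(\ell^2\oplus\C)$ define
$$w_{k,n}=\bigoplus_{\sigma\in\Sigma}\begin{bmatrix}P_k&cP_k\delta_{\sigma(n)}\\0&0\end{bmatrix},\qquad1\le k\le n .$$
Then $\|w_{k,n}\|\le\sqrt{1+c^2}$ and
\begin{equation}\label{sg}
w_{k,n}\,w_{k',n'}=w_{\min(k,k'),\,n'} .
\end{equation}
Let $J$ be the closed span of the $w_{k,n}$. By (\ref{sg}), $J$ is an algebra and $v_n=w_{n,n}$ is a left approximate identity. A direct computation gives $\|1-v_n\|=\sqrt{1+c^2}$. This proves (i).

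For a finite sum $x=\sum\alpha_{k,n}w_{k,n}$ and $i\ge2$, define a finitely supported sequence $\mu_i(x)$ by $\mu_i(x)(n)=\sum_{i\le k\le n}\alpha_{k,n}$. It vanishes for $n<i$. In the block $\sigma$, the $i$th coordinate of the upper right entry of $x$ is $c\sum_{n:\sigma(n)=i}\mu_i(x)(n)$. Let $i_1,\dots,i_m\ge2$ be distinct, and let $I_l\subset[i_l,\infty)$ be disjoint finite sets of integers. Taking $\sigma=i_l$ on $I_l$ and $\sigma=1$ elsewhere, we get
\begin{equation}\label{col}
c^2\sum_{l=1}^m\Big|\sum_{n\in I_l}\mu_{i_l}(x)(n)\Big|^2\le\|x\|^2 .
\end{equation}
The case $m=1$ shows that $\|\mu_i(x)\|_{\ell^1}\le4\|x\|/c$. So $\mu_i$ is well defined, it extends to a bounded linear map $J\to\ell^1$, and (\ref{col}) holds on all of $J$. Put $\chi_i(x)=\sum_n\mu_i(x)(n)$. By (\ref{sg}),
$$\mu_i(xy)=\chi_i(x)\mu_i(y),\qquad x,y\in J .$$
In particular $\chi_i$ is a character, and $\chi_i(v_i)=1$.

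Suppose that $(u_t)$ is a left approximate identity as in (ii), bounded by $R$. Then $\chi_i(u_t)\to1$. Fix $s$ with $\chi_i(u_s)\ne0$. Since $\chi_i(u_s)\mu_i(u_t)=\mu_i(u_su_t)\to\mu_i(u_s)$, the net $\mu_i(u_t)$ converges in $\ell^1$. Its limit $\nu_i$ is supported on $[i,\infty)$ and has sum $1$. So we may choose $2=i_1<i_2<\cdots$ such that the intervals $I_l=[i_l,i_{l+1})$ satisfy $|\sum_{n\in I_l}\nu_{i_l}(n)|\ge\frac12$. Apply (\ref{col}) to $u_t$ and pass to the limit. This gives $c^2m/4\le R^2$ for every $m$, which is absurd. So (ii) holds.

If a left identity $e$ of $J^{**}$ were open, then a bounded approximate identity of $D_e$ would contradict (ii), as in the proof of Corollary \ref{propL}. The last assertion follows from that corollary, because (ii) is invariant under isomorphism.
\end{proof}

{\bf Remark.} Renorm $H$ by $\zeta\mapsto\max(\|\zeta\|,\sup_{k,n}\|w_{k,n}\zeta\|)$. By (\ref{sg}) every $w_{k,n}$ becomes a contraction. So there are spaces $(1+\epsilon)$-isomorphic to Hilbert space on which an algebra with a left cai fails even the bounded form of $({\mathcal L})$. Thus superreflexivity is no substitute for uniform smoothness, even if one gives up control of the norms in the conclusion.

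\section{REMARKS ON READ'S THEOREM}

Read proved that on Hilbert space every algebra with a cai has one with $\|1-2u_t\|\le1$ \cite{R}; see also \cite{B13}. By \cite[Theorem 6.1]{BHN}, this adds a further condition to the Hilbert space case of Theorem \ref{main} for unital $A$: a projection is open exactly when its complement is an infimum of peak projections. It is natural to ask whether an algebra with a cai on $L^p$ has an approximate identity with $\|1-u_t\|\le1$. For this it is clearly necessary that the identity $e$ of the bidual satisfies $\|1-e\|\le1$.

Call an element $a$ {\em accretive} if $\Re\varphi(a)\ge0$ for all states $\varphi$ of $A+\C1$. This holds whenever $\|1-a\|\le1$. Blecher and Phillips \cite{BP} found $L^p$-operator algebras with a cai and no nonzero accretive elements. We show that this can happen even when the necessary condition holds in a strong form.

\begin{theorem}\label{read}
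Let $1<p<\infty$ with $p\ne2$. There is a closed subalgebra $A$ of $B(\ell^p)$, isomorphic to $c_0$, which has a cai and no nonzero accretive element, although the identity $e$ of $A^{**}$ satisfies $\|1-2e\|=1$.
\end{theorem}

\begin{proof}
Since $A$ will be commutative, we may pass to adjoints and assume that $p<2$. In $\ell^p_3$ put $\xi_0=(1,1,0)$, $\xi_1=(1,-1,0)$ and $\xi_2=(0,0,1)$. Let $T(\alpha,\beta,\gamma)$ be the operator with eigenvectors $\xi_0$, $\xi_1+\xi_2$, $\xi_2$ and eigenvalues $\alpha,\beta,\gamma$. Thus
$$T(\alpha,\beta,\gamma)\xi_1=\beta\xi_1+(\beta-\gamma)\xi_2 .$$
The operator $T(1,-1,-1)$ swaps the first two coordinates and negates the third, so it is an isometry. By convexity, $T(\alpha,\beta,\beta)$ is a contraction for $\alpha,\beta\in[-1,1]$. So for such $\alpha,\beta$ we have $\|T(\alpha,\beta,\gamma)\|\le1+C|\beta-\gamma|$, where $C=\|T(0,0,1)\|$.

For $f\in c_0$ let
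$$\pi(f)=\bigoplus_{m,n\ge1}T\big(f(m),f(n),f(n+1)\big),$$
acting on the $\ell^p$ sum of copies of $\ell^p_3$. This is a bounded homomorphism with $\|\pi(f)\|\ge\|f\|_\infty$. Put $A=\pi(c_0)$, and let $f_k(n)=\max(1-n/k,0)$. Then $(\pi(f_k))$ is an approximate identity for $A$, with
$$\|\pi(f_k)\|\le1+C/k,\qquad\|1-2\pi(f_k)\|\le1+2C/k .$$
So $A$ has a cai, and $\|1-2e\|\le1$. Equality holds because $(1-2e)^2=1$.

Suppose that $\pi(f)$ is accretive. Then so is each of its blocks. Letting $m\to\infty$, we see that $T=T(0,\beta,\gamma)$ is accretive, where $\beta=f(n)$ and $\gamma=f(n+1)$. For $0<t<1$ and $|z|=1$ let
$$\zeta=(1+t,\,1-t,\,zt^{2/p}),\qquad\zeta^*=\big((1+t)^{p-1},\,(1-t)^{p-1},\,\bar zt^{2-2/p}\big).$$
Then $\zeta^*$ is a positive multiple of the norming functional of $\zeta$, so $\Re\zeta^*(T\zeta)\ge0$. But
\begin{align*}
\zeta^*(T\zeta)&=\beta t\big((1+t)^{p-1}-(1-t)^{p-1}\big)+(\beta-\gamma)\bar zt^{3-2/p}+\gamma t^2\\
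&=(\beta-\gamma)\bar zt^{3-2/p}+O(t^2).
\end{align*}
Since $3-2/p<2$, letting $t\to0$ gives $\Re((\beta-\gamma)\bar z)\ge0$ for every $z$. So $f(n)=f(n+1)$ for all $n$, and $f=0$.
\end{proof}

{\bf Remark.} The failure is not caused by a poor choice of unitization. The operators $\pi(f_k)$ tend to $1$ strongly and their norms tend to $1$, so $A+\C1$ is isometrically the multiplier unitization used in \cite{BO,BP}.

\end{document}
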